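# The Infrared Phases of the 3d $\mathcal N=3$ Generalized Giveon–Kutasov Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the infrared phases of the 3d $\mathcal N=3$ $U(N)_{k,k+nN}$ gauge theory with $F$ fundamental hypermultiplets for all $N$, $F$, $n$ and $k\neq0$. We first prove that its superconformal index equals that of the magnetic theory of Kubo and Nii, at every rank and to all orders. Combining this identity with a bound on dressed monopoles, we determine exactly when the theory confines and when its flavor symmetry is enhanced. The list includes a sporadic $SU(2)$ symmetry of the $U(2)_{3,-1}$ theory with one flavor. We then derive an obstruction to extra supercharges from the massive vacua. Under the usual assumptions on the fixed point, this gives necessary and sufficient conditions for enhancement to $\mathcal N=4,5,6$ and $8$.

## 1 Introduction

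The infrared limit of a Chern–Simons (CS) matter theory often has more symmetry than its Lagrangian. A special choice of levels can enlarge the R-symmetry [1–3], and monopole operators can supply free fields, flavor currents or supercurrents [4, 5]. Enhancement can occur even when the Lagrangian criterion for it fails [6]. It is therefore much harder to exclude enhancement than to find examples.

This paper concerns the Giveon–Kutasov (GK) duality [7] with independent $SU(N)$ and $U(1)$ levels [8]. Kubo and Nii [9] proposed its $\mathcal N=3$ version. They proved that the sphere partition functions agree, compared the first terms of the superconformal indices for $N\le2$, and left higher ranks open. They also found examples of confinement and of enhancement to $\mathcal N=4$. We prove the index identity in general and replace these examples by a complete classification.

For $\mathcal N=2$, the $n\ne0$ dualities follow from those with $n=0$ by gauging the topological symmetry [10, 11], and their twisted indices were matched in many examples in [11]. Planar abelian duals were constructed in [12], and moduli spaces of $\mathcal N=3$ quivers were studied in [13]. Exact index identities were derived by vortex counting for Aharony-type dualities, which have no topological vacua [14]. The GK identity is expected to follow from these by a real mass flow. We prove it directly, adapting the use of complementary minors in [15].

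Most of the enhanced theories that we find are known, or are dual to variants of known ones [1–5, 9]. The main new result is that there are no others. To our knowledge, the enhancement of $U(2)_{3,-1}$ is also new.

Section 2 describes the duality and states the results. Section 3 derives the index identity. Section 4 classifies confinement and flavor symmetry, and Section 5 classifies supersymmetry. Section 6 contains a summary. Appendix A proves the underlying $n=0$ identity.

## 2 The $U(N)_{k,k+nN}$ theory and its phases

The electric theory $(N,F,k,n)$ is the $\mathcal N=3$ $U(N)_{k,k+nN}$ gauge theory with $F$ flavors. After rescaling the fields, its superpotential is
$$
W=-\frac k2\,\mathrm{tr}\,\Phi^2-\frac n2(\mathrm{tr}\,\Phi)^2+\sum_{a=1}^F\tilde Q_a\Phi Q_a. \tag{2.1}
$$
We take $N,F,k\ge1$ and $n\in\mathbb Z$. Negative $k$ follows by parity. The manifest flavor algebra is $\mathfrak{su}(F)\oplus\mathfrak u(1)_T$, where $U(1)_T$ is the topological symmetry. We write
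$$
L=F+k,\qquad \tilde N=L-N,\qquad \kappa_r=k+n(N-r).
$$
The magnetic theory of [9] has gauge group $U(1)_{n+1}\times U(\tilde N)_{-k,-k+\tilde N}$, a mixed CS term at level one, and $F$ flavors of $U(\tilde N)$.

Our first result is the equality of the indices with all flavor fugacities:
$$
I_{\rm ele}(x,y,w)=I_{\rm mag}(x,y,w)\quad(\tilde N\ge0),\qquad I_{\rm ele}=0\quad(\tilde N<0). \tag{2.2}
$$
For $\tilde N=0$ the magnetic theory has no charged matter. The index is then $1$ if $n\ne-1$, and $\sum_s w^s$ if $n=-1$.

For $\tilde N\ge1$, our second result is Table 1, where $\mathfrak g$ denotes the infrared flavor algebra that commutes with the $\mathcal N=3$ supercharges. Our third result is Table 2.

**Table 1.** Confinement and flavor symmetry for $\tilde N\geq1$. Only the first two rows have free fields.

| $(N,F,k,n)$ | Infrared |
|---|---|
| $n=-1$, $\tilde N=1$ | $F$ free hypermultiplets |
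| $(1,1,k,-k)$, $(2,1,2,-2)$ | one free hypermultiplet |
| $n=-1$, $\tilde N=2$, $F\ge2$ | $\mathfrak g=\mathfrak{so}(2F)$ |
| $(1,2,k,-k)$, $(3,2,2,-2)$ | $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ |
| $(2,2,2,-2)$ | $\mathfrak g=\mathfrak{so}(5)$ |
| $(2,1,2p,-p)$ with $p\ge2$, $(2,1,3,-3)$, $(3,1,4,-2)$, $(2,1,3,-2)$ | $\mathfrak g=\mathfrak{su}(2)$ |
| all others | $\mathfrak g=\mathfrak{su}(F)\oplus\mathfrak u(1)$ |

**Table 2.** The exact supersymmetry for $\tilde N\geq1$, with the free theories of Table 1 omitted.

| $\mathcal N$ | $(N,F,k,n)$ |
|---|---|
| 8 | $(2,2,2,-2)$ |
| 6 | the other theories with $F=2$ and $\kappa_1=0$ |
| 5 | $F=1$, $n=-1$, $\tilde N=2$; $\ (1,1,k,-k\pm1)$; $\ (3,1,3,-2)$ |
| 4 | $F=1$ and $\kappa_0\kappa_1=0$; $\ (1,F,k,-k)$; $\ (F+1,F,2,-2)$ |
| 3 | all others |

All our statements about indices are exact statements about formal series. To interpret them, we make three physical assumptions.

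1. The infrared limit is a unitary superconformal theory with the manifest $SO(3)_R$, and localization computes its index.
2. If this theory has no free fields, it has a single stress tensor.
3. The duality of [9] holds. We use this only for the examples already given there, namely the free theories and $(F+1,F,2,-2)$. None of our exclusions relies on it.

We also use the following consequences of superconformal representation theory [16].

**(R1)** The coefficient of $x^{1/2}$ in the index counts free chiral fields. If it vanishes, the coefficient of $x$ is the adjoint character of $\mathfrak g$. The coefficient of $x^2$ then counts marginal chiral operators minus $\mathcal N=2$ current multiplets. Each such current belongs either to $\mathfrak g$ or to an extra supercurrent multiplet.

**(R2)** An interacting theory has $\mathcal N\in\{3,4,5,6,8\}$, and its extra supercharges form the vector of $\mathfrak{so}(\mathcal N-3)$. For $\mathcal N=4$, $\mathfrak g=\mathfrak g_H\oplus\mathfrak g_C$ splits into Higgs and Coulomb parts. For $\mathcal N=5,6,8$, $\mathfrak g$ is $\mathfrak{so}(2)$, $\mathfrak{so}(3)\oplus\mathfrak u(1)$, $\mathfrak{so}(5)$, respectively.

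## 3 Superconformal indices

### 3.1 Flux sectors

We use the localization formula of [17]. Let $y_a$, with $\prod_ay_a=1$, be the $SU(F)$ fugacities, and let $w$ be the topological fugacity. The flavors of one color with flux $m$ contribute
$$
h_m(z)=x^{F|m|/2}\prod_{a=1}^F\prod_\pm\frac{((zy_a)^{\pm1}x^{3/2+|m|};x^2)_\infty}{((zy_a)^{\pm1}x^{1/2+|m|};x^2)_\infty}.
$$
We write $J(m,\gamma)$ for the coefficient of $z^{-\gamma}$ in $h_m$, and $\operatorname{ord}$ for the lowest power of $x$ in a series. Expanding the products gives
$$
\operatorname{ord}J(m,\gamma)=\tfrac F2|m|+|\gamma|\left(|m|+\tfrac12\right). \tag{3.1}
$$
The leading coefficient is the character of $\mathrm{Sym}^{|\gamma|}\mathbf F$ or of its conjugate.

The basic object is the $U(N)_{k,k}$ index with total flux $s$ and an insertion of $(\det z)^e$:
$$
T_N^k(s,e)=\frac{(-1)^{(k+e)s}}{N!}\sum_{\sum m_i=s}\oint\prod_{i=1}^N\frac{dz_i}{2\pi iz_i}z_i^{km_i+e}h_{m_i}(z_i)\prod_{i\ne j}x^{-\frac{|m_i-m_j|}2}\Big(1-x^{|m_i-m_j|}\frac{z_i}{z_j}\Big). \tag{3.2}
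$$
We set $T_0^k(s,e)=\delta_{s,0}$. A CS term with matrix $\mathsf k$ comes with the usual sign $(-1)^{m\cdot\mathsf km}$, so
$$
I_{\rm ele}=\sum_sw^s\,T_N^k(s,ns). \tag{3.3}
$$

On the magnetic side, let $\ell$ be the $U(1)_{n+1}$ flux and $\tilde s$ the total $U(\tilde N)$ flux. The $U(1)_{n+1}$ integral imposes $\tilde s=-(n+1)\ell$. The remaining abelian CS terms insert $(\det z)^{\ell+\tilde s}$ with the sign $(-1)^{\tilde s(\ell+\tilde s)}$. Therefore
$$
I_{\rm mag}=\sum_\ell w^\ell\,T_{\tilde N}^{-k}\big(-(n+1)\ell,\,-n\ell\big). \tag{3.4}
$$

### 3.2 Derivation of the index identity

Appendix A proves that $T^k_N=0$ for $N>L$, and that
$$
T_N^k(s,e)=T_{\tilde N}^{-k}(-s-e,-e)=T_{\tilde N}^{k}(s+e,-e)\qquad(0\le N\le L). \tag{3.5}
$$
The second equality is the substitution $m_i\to-m_i$. Setting $e=ns$ identifies (3.3) and (3.4) term by term, which proves (2.2).

As a check, take $(N,F,k)=(2,2,1)$, so that $\tilde N=1$. By (3.1) and (3.5), the leading monopole term at $y=w=1$ is $(-1)^{n+1}4x^{2|n+1|+1/2}$. This agrees with all seven expansions tabulated in [9].

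## 4 Confinement and flavor symmetry enhancement

By (3.5), we may always use the smaller of the two ranks. The index is a sum over the following sectors at level $k$:
$$
(s,e)\in\mathbb Z\,(1,n)\ \text{ at rank }N\quad(N\le\tilde N),\qquad (s,e)\in\mathbb Z\,(n+1,-n)\ \text{ at rank }\tilde N\quad(\tilde N<N). \tag{4.1}
$$
It therefore suffices to study $T_N^k(s,e)$ for $2N\le L$. We assume this in the next subsection.

### 4.1 A bound on dressed monopoles

The contribution of a flux $m$ and its permutations to (3.2) counts states invariant under the unbroken gauge group. The bare monopole has gauge charges $\gamma_i=km_i+e$ and R-charge
$$
\Delta(m)=\frac F2\sum_i|m_i|-\sum_{i<j}|m_i-m_j|.
$$
Expanding the integrand shows that it is dressed by two kinds of letters.

- Matter letters have weight $z_i^{\pm1}$, $R=\frac12$ and $2j=|m_i|+l$ with $l\ge0$. They anticommute for odd $l$.
- For each ordered pair with $m_i\ne m_{i'}$, there is one anticommuting gaugino with weight $z_i/z_{i'}$, $R=1$ and $2j=|m_i-m_{i'}|-1$.

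A letter of weight $z^\lambda$ has statistics sign $(-1)^{2j+\lambda\cdot m}$. The weights in an invariant state add up to $-\gamma$, and the sign in (3.2) equals $(-1)^{\gamma\cdot m}$. Each invariant state therefore contributes $(-1)^{2j}x^{R+2j}$, with $j\ge0$.

Every letter has $R=\frac12\sum_i|\lambda_i|$. Hence
$$
R\ge\Delta(m)+\frac12\sum_i|km_i+e|, \tag{4.2}
$$
with equality only if no two letters carry opposite charges of the same color.

For $t\in\mathbb Z+\frac12$, let $r_t$ be the number of $i$ for which $t$ lies between $0$ and $m_i$. Put $\rho_t=\min(r_t,N-r_t)$. Counting unit intervals gives
$$
\sum_i|m_i|=\sum_tr_t,\qquad\sum_{i<j}|m_i-m_j|=\sum_t\rho_t(N-\rho_t),\qquad\sum_i\Big|m_i+\frac ek\Big|\ge\sum_t\rho_t.
$$
Inserting these into (4.2), we obtain a bound independent of $e$:
$$
R\ge\sum_t\Big[\rho_t\Big(\frac L2-N+\rho_t\Big)+\frac F2(r_t-\rho_t)\Big]. \tag{4.3}
$$

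Let $N\ge2$. Each $t$ with $r_t>0$ contributes at least $1$ to (4.3). Equality requires either $r_t=1$ and $L=2N$, or $r_t=N=2$ and $F=1$. In the first case $m=\pm(1,0,\dots,0)$ and $\Delta=1-\frac k2$. For the upper sign, $R\le 1$ then requires $|k+e|+(N-1)|e|=k$.

Up to $(m,e)\to(-m,-e)$, the invariant states with $R\le1$ are therefore the vacuum and the following states with $R=1$.

**(a)** $m=0$ with two matter letters. This is a meson with $e=0$, or a baryon with $N=2$ and $e=\pm1$.

**(b)** $N=2$, $F=1$, $m=(1,1)$ and $e=-k$, with no letters.

**(c)** $L=2N$, $m=(1,0,\dots,0)$ and $e=0$, with $k$ matter letters of the first color. Here $2j\ge k$.

**(d)** $N=2$, $L=4$, $m=(1,0)$ and $-k\le e\le-1$. There are $g\in\{0,1\}$ gauginos, $k+e-g$ matter letters of the first color and $-e-g$ of the second. Here $2j\ge k+e-g$.

At order $x$ we need $j=0$, which excludes (c) and forces $e=g-k$ in (d). Thus, for $N\ge3$, every sector $(s,e)\ne(0,0)$ is $O(x^{3/2})$. For $N=2$ the only terms of order at most $x$ in such sectors are, up to conjugation,
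$$
\begin{array}{c|c|c}
(s,e)&\text{condition}&\text{term}\\ \hline
(0,1)&F\ge2&x\,\Lambda^2\mathbf F\\
(2,-k)&F=1&x\\
(1,-k)&L=4&x\,\mathrm{Sym}^k\mathbf F\\
(1,1-k)&L=4,\ k\ge2&x\,\mathrm{Sym}^{k-2}\mathbf F
\end{array} \tag{4.4}
$$

For $N=1$ we have $T_1^k(s,e)=(-1)^{s\gamma}J(s,\gamma)$ with $\gamma=ks+e$. By (3.1), this has order at most one exactly when
$$
s=0,\ |e|\le2\qquad\text{or}\qquad\gamma=0,\ F|s|\le2. \tag{4.5}
$$

Finally, (A.2) shows that nonzero fluxes contribute to the neutral sector only at $O(x^3)$. Counting invariants at zero flux gives
$$
T_N^k(0,0)=1+x\,\mathbf F\otimes\bar{\mathbf F}+O(x^2),\qquad T_N^k(0,0)\big|_{F=1}=1+x-x^2+O(x^3). \tag{4.6}
$$

### 4.2 Derivation of Table 1

It remains to find the lines (4.1) that meet (4.4) or (4.5).

*The case $N=1\le\tilde N$.* We need $n=-k$ and $F\le2$. For $F=1$ there is a free hypermultiplet. For $F=2$ there are two extra $SU(F)$-singlet currents.

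*The case $\tilde N=1<N$.* The first option in (4.5) gives $n=-1$, and the index is that of $F$ free hypermultiplets. The second gives $k(n+1)=n$, so $(k,n)=(2,-2)$. This yields the free theory $(2,1,2,-2)$, and the theory $(3,2,2,-2)$ with two extra singlet currents.

*The case $N=2\le\tilde N$.* The second row of (4.4) gives $(2,1,2p,-p)$ with $p\geq 2$. The third gives $(2,3,1,-1)$, $(2,2,2,-2)$ and $(2,1,3,-3)$. The fourth gives $(2,2,2,-1)$ and $(2,1,3,-2)$.

*The case $\tilde N=2<N$.* Now $L\ge5$, so only the first two rows apply. The first gives $n=-1$ with $F\ge2$. The second requires $\ell(n+1,-n)=(2,-k)$, so $\ell=2-k$ divides $2$. Since $k\ge4$, this gives $(3,1,4,-2)$.

By (R1), the weights of these terms and of (4.6) determine $\mathfrak g$. Adding $\Lambda^2\mathbf F$ and its conjugate to $\mathfrak u(F)$ gives $\mathfrak{so}(2F)$. Adding $\mathrm{Sym}^2\mathbf 2$ and its conjugate to $\mathfrak u(2)$ gives $\mathfrak{so}(5)$. A pair of charged singlets enlarges $\mathfrak u(1)_T$ to $\mathfrak{su}(2)$. This establishes Table 1.

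In the sporadic theory $(2,1,3,-2)$, the extra moment maps are unit monopoles dressed by one gaugino and one quark. Note also that in every interacting case $\mathfrak g$ has rank $F$, and for $F\geq2$ the subalgebra $\mathfrak{su}(F)$ lies in a simple ideal of $\mathfrak g$.

## 5 Supersymmetry enhancement

The $x^2$ coefficient cannot by itself exclude an extra supercurrent, because a marginal operator may cancel it. We obtain the missing constraint from the massive vacua. Throughout this section, $\tilde N\ge1$ and the theory is not free.

### 5.1 Massive vacua

We add $\zeta\,\mathrm{tr}\,\Phi-\sum_a\mu_a\tilde Q_aQ_a$ to (2.1), with generic $\zeta$ and generic traceless $\mu$. This deforms the fixed point by moment maps. The F-term equations are
$$
(\Phi-\mu_a)Q_a=0,\qquad\tilde Q_a(\Phi-\mu_a)=0,\qquad\sum_aQ_a\tilde Q_a=k\Phi+n\,\mathrm{tr}\,\Phi-\zeta.
$$
Choose a set $S$ of $r$ flavors with $\kappa_r\ne0$, and put $\mu_S=\sum_{a\in S}\mu_a$. There is a solution in which the flavors in $S$ condense. The eigenvalues of $\Phi$ are the $\mu_a$ with $a\in S$, together with $N-r$ copies of $(\zeta-n\mu_S)/\kappa_r$.

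The unbroken sector is the pure $\mathcal N=3$ $U(N-r)_{k,\kappa_r}$ theory. It has gapped supersymmetric vacua precisely when $N-r\le k$ [18]. The allowed range of $r$ is thus
$$
r_-=\max(0,F-\tilde N)\ \le\ r\ \le\ r_+=\min(N,F). \tag{5.1}
$$
It contains at least two values, since $r_+-r_-=\min(N,\tilde N,F,k)$. We call $r$ *regular* if $\kappa_r\ne0$. At most one integer $r$ is not regular.

The superpotential in the vacuum $S$ is
$$
W_S=-\frac k2\sum_{a\in S}\mu_a^2+\frac{(N-r)\zeta^2+2k\zeta\mu_S-kn\mu_S^2}{2\kappa_r}. \tag{5.2}
$$
The differences $W_S-W_{S'}$ are the central charges of domain walls, and they are exact. Indeed, holomorphy and $U(1)_R$ make them homogeneous of degree two in $(\mu,\zeta)$. By dimensional analysis they are then independent of the Yang–Mills coupling, so they can be computed at weak coupling.

Suppose that the deformation lies in the Cartan subalgebra $\mathfrak t_H\oplus\mathfrak t_C$ of an $\mathcal N=4$ flavor symmetry. The axial $U(1)\subset SO(4)_R$ commutes with the $\mathcal N=2$ supercharges, so it preserves the central charges. It rotates complex masses in $\mathfrak t_H$ and $\mathfrak t_C$ by opposite phases. The vacua are isolated and vary continuously, so each difference is separately invariant. Hence
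$$
W_S-W_{S'}\ \text{ is bilinear on }\ \mathfrak t_H\times\mathfrak t_C. \tag{5.3}
$$
This property is familiar for $\mathcal N=4$ gauge theories [19]. Here we use it as an obstruction to enhancement.

### 5.2 The $F\ge2$ case

Assume $\mathcal N\ge4$. We set aside $F=2$ with $\kappa_1=0$ until Section 5.4. We first show that all differences $W_S-W_{S'}$ vanish at $\zeta=0$.

If $\mathcal N=4$, the simple ideal containing $\mathfrak{su}(F)$ lies in $\mathfrak g_H$ or in $\mathfrak g_C$, and the claim follows from (5.3).

If $\mathcal N>4$, then (R2) and $\operatorname{rank}\mathfrak g=F$ force $F=2$ and $\mathcal N=6$ or $8$. The vectors of $\mathfrak{so}(3)$ and $\mathfrak{so}(5)$ have a zero weight. The Cartan subalgebra thus commutes with a fourth supercharge, and (5.3) applies. The value $r=1$ lies in the range (5.1), and
$$
W_{\{1\}}-W_{\{2\}}=k\zeta(\mu_1-\mu_2)/\kappa_1.
$$
The two null lines of this form must be $\mathfrak t_H$ and $\mathfrak t_C$. One of them is $\zeta=0$, which proves the claim.

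By (5.2), the quadratic forms
$$
P_S=\sum_{a\in S}\mu_a^2+\frac n{\kappa_r}\mu_S^2 \tag{5.4}
$$
must therefore coincide for all $S$ of regular size in the range (5.1).

For $F=2$, the consecutive differences are $(\kappa_0/\kappa_1)\mu_1^2$ and $(\kappa_2/\kappa_1)\mu_1^2$. So $\kappa_0=0$ if $r_-=0$, and $\kappa_2=0$ if $r_+=2$. These cannot both vanish. We find either $N=1$ with $\kappa_0=0$, or $\tilde N=1$ with $\kappa_F=0$.

For $F\ge3$, suppose first that the range contains a regular $r$ with $1\le r\le F-1$. Then $P_S$ is permutation invariant, so $P_S=\lambda\sum_a\mu_a^2$. If $r\ge2$, a traceless vector supported in $S$ gives $\lambda=1$. If $r\le F-2$, a traceless vector supported outside $S$ gives $\lambda=0$. Only two possibilities remain.

- $r=1$ and $n=-\kappa_1$, that is, $\kappa_0=0$. Then $r=2$ is regular and fails the test. Hence $r_+=1$ and $N=1$.
- $r=F-1$ and $n=\kappa_{F-1}$, that is, $\kappa_F=0$. Then $r=F-2$ is regular and fails the test. Hence $r_-=F-1$ and $\tilde N=1$.

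If there is no such regular $r$, the range is $\{0,1\}$ with $\kappa_1=0$, or $\{F-1,F\}$ with $\kappa_{F-1}=0$. The first is impossible, since $N=1$ gives $\kappa_1=k$. The second has $\tilde N=1$ and $k(n+1)=0$, so the theory is free.

Finally, $\tilde N=1$ and $\kappa_F=0$ mean $k+n(k-1)=0$, so $(k,n)=(2,-2)$. Apart from the case set aside, enhancement for $F\ge2$ is thus possible only for $(1,F,k,-k)$ and $(F+1,F,2,-2)$. By Table 1 and (R2), these have at most $\mathcal N=4$.

### 5.3 The $F=1$ case

Now $\mathfrak g$ has rank one, so $\mathcal N\le5$. If $\kappa_0\kappa_1\ne0$, then
$$
W_\emptyset-W_{\{1\}}=\frac{k\zeta^2}{2\kappa_0\kappa_1}\ne0. \tag{5.5}
$$
For $\mathcal N=4$, one of $\mathfrak t_H$ and $\mathfrak t_C$ is zero, and (5.5) contradicts (5.3). So $\mathcal N=4$ requires $\kappa_0\kappa_1=0$.

We next consider $\mathcal N=5$. The symmetry $U(1)_T$ acts nontrivially at the fixed point. This follows from (5.5) if $\kappa_0\kappa_1\ne0$. Otherwise an unbroken $U(1)$ gauge field has level zero, and $U(1)_T$ acts on its Coulomb branch. For $\mathcal N=5$, $U(1)_T$ is therefore the Cartan subgroup of the $\mathcal N=2$ flavor symmetry $SO(3)\subset SO(5)_R$.

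By (4.6), the neutral $x^2$ coefficient is $-1$, so there is no neutral marginal operator. Hence there is no marginal multiplet of integer $SO(3)$ spin, and the charged currents cannot be cancelled. Conversely, if $\mathfrak g=\mathfrak u(1)$, a negative charged term at order $x^2$ must come from extra supercurrents. Thus
$$
\mathcal N=5\iff\mathfrak g=\mathfrak u(1)\text{ and a charged sector has a negative }x^2\text{ coefficient}. \tag{5.6}
$$
Such a term needs a state with $R+2j=2$ and $2j$ odd, hence $R\le1$. We can therefore use Section 4.1 in the frame (4.1).

At rank one, $R\ge\frac12(|s|+|\gamma|)$. Lines with $s=0$ or $\gamma=0$ give free theories. This leaves $|s|=|\gamma|=1$, for which $T_1^k=-x^2+\cdots$. For $N=1$ it gives $k+n=\pm1$. For $\tilde N=1<N$ it requires $|n+1|=|k(n+1)-n|=1$, whose only solution is $(3,1,3,-2)$.

At higher rank, the state (b) has $j=0$, and (c) has $2j\ge k\ge3$. Case (d) has $k=3$ and $n\in\{-1,-2,-3\}$, and the last two values give $\mathfrak g=\mathfrak{su}(2)$. The remaining value and the baryon in (a) both require $n=-1$ and $\tilde N=2$.

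In that case the index contains $T_2^k(0,\pm1)$. The baryon made of letters with $l=0$ and $l=1$ contributes $-x^2$, and nothing cancels it. Letters with $l=0$ alone cannot form a baryon when $F=1$. A nonzero flux $(m,-m)$ has $R\ge2$ by (4.3), and must be dressed by letters with $j>0$. This establishes the $\mathcal N=5$ row of Table 2 in both directions.

### 5.4 Existence of the extra supercharges

The theory $(1,F,k,-k)$ is $\mathcal N=4$ SQED, and $(F+1,F,2,-2)$ is dual to it [9]. The remaining cases follow from the mechanism of [1, 2].

If $\kappa_1=0$, integrating out $\Phi$ gives
$$
W=\frac1{2k}\left[\mathrm{tr}\,M^2-(\mathrm{tr}\,M)^2\right],\qquad M_{ab}=\tilde Q_aQ_b.
$$
For $F=1$ this vanishes, so there is an axial $U(1)$ symmetry. For $F=2$ it equals $-\det M/k$, which is invariant under separate $SU(2)$ rotations of $Q$ and $\tilde Q$.

If $F=1$ and $\kappa_0=0$, the field $\phi=\mathrm{tr}\,\Phi/N$ is massless, and
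$$
W=\phi M+\frac{N-1}{2kN}M^2.
$$
A shift of $\phi$ removes the second term, and there is again an axial $U(1)$.

These symmetries act differently on the two components of the $SO(3)_R$ doublet $(Q,\tilde Q^\dagger)$. They therefore enlarge the R-symmetry, giving $\mathcal N\ge4$ for $F=1$ [1] and $\mathcal N\ge6$ for $F=2$ [2].

No theory in the $\mathcal N=5$ row has $\kappa_0\kappa_1=0$, so the $F=1$ theories have exactly $\mathcal N=4$. For $F=2$, Table 1 and (R2) give $\mathcal N=8$ for $(2,2,2,-2)$ and $\mathcal N=6$ otherwise. The $\mathcal N=8$ case parallels the enhancement of the $U(2)_2\times U(1)_{-2}$ theory [4]. This completes the derivation of Table 2.

## 6 Summary and discussion

We proved the index identity of the $\mathcal N=3$ generalized GK duality for all ranks and all levels with $k\ne0$. Under the assumptions of Section 2, we determined the free fields, the flavor algebra and the supersymmetry of every theory with $\tilde N\geq1$.

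The confining examples of [9], together with one-flavor SQED, are the only theories with free fields. The supersymmetry enhancements of [9] are exhaustive for $F\ge3$. For $F\le2$ there are further infinite families with $\mathcal N=4,5,6$ and one interacting theory with $\mathcal N=8$.

We have not treated $k=0$, decoupled topological sectors, or the global form of the symmetry group. The obstruction (5.3) uses only classical vacua, so it should be practical for CS quivers. It would also be interesting to find a description of $U(2)_{3,-1}$ with one flavor in which its $SU(2)$ symmetry is manifest.

## A The index identity for the conventional GK duality

Here we prove (3.5). We work in the ring of Laurent series in $x^{1/2}$ whose coefficients are Laurent polynomials in $w$ and $y$. This ring is an integral domain. Put $q=x^2$, $\epsilon=(-1)^{k-1}$ and
$$
\tau_N^{\pm k}(w,e)=\sum_s(-1)^{(k+e)s}w^s\,T_N^{\pm k}(s,e).
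$$
Reversing the fluxes gives $\tau_N^{-k}(w,e)=\tau_N^k(1/w,e)$.

### A.1 A determinant formula

Let $u=zx^m$ and $v=z^{-1}x^m$. For a Laurent polynomial $f$, define
$$
\langle f\rangle_{\pm k,w,e}=\sum_{m\in\mathbb Z}\oint\frac{dz}{2\pi iz}\,w^mz^{\pm km+e}h_m(z)f(u,v).
$$
The sum converges, since by (3.1) the order of the $m$-th term grows quadratically.

The vector multiplet factor in (3.2) equals $x^{-(N-1)s}\prod_{i<j}(u_j-u_i)(v_j-v_i)$. Expanding the two Vandermonde determinants gives
$$
\tau_N^{\pm k}(x^{N-1}w,e)=\det_{0\le i,b<N}\langle u^iv^b\rangle_{\pm k,w,e}. \tag{A.1}
$$

A term of $\tau_N^k(w,0)$ is thus $\pm\prod_iw^{m_i}x^{(i+b_i-N+1)m_i}J(m_i,km_i+i-b_i)$, where $(b_i)$ is a permutation. By (3.1) and $|\gamma||m|\ge\gamma m$, its order is at least
$$
\sum_i\Big[\frac F2|m_i|+km_i^2+(2i-N+1)m_i\Big]\ge\Big(\frac F2+k-N+1\Big)\sum_i|m_i|. \tag{A.2}
$$
In particular, $\tau_N^{\pm k}(w,0)=1+O(x)$ for $2N\le L+1$.

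### A.2 The $N\ge L$ case

For either sign of $m$,
$$
h_m(z)=x^{Fm/2}\prod_a\frac{(x^{3/2}uy_a;q)_\infty\,(x^{3/2}v/y_a;q)_\infty}{(x^{1/2}uy_a;q)_\infty\,(x^{1/2}v/y_a;q)_\infty}.
$$
For $m<0$, this follows by pairing the extra factors using
$$
(1-zx^\alpha)(1-x^\alpha/z)=x^{2\alpha}(1-zx^{-\alpha})(1-x^{-\alpha}/z).
$$

Let $P(u)=\prod_a(1-uy_a)$. The shift $(z,m)\to(xz,m+1)$ sends $(u,v)$ to $(qu,v)$, and
$$
P(x^{3/2}u)\,h_{m+1}(xz)=x^{F/2}P(x^{1/2}u)\,h_m(z).
$$
Take $0<x<1$ and $|y_a|=1$. The only poles of any $h_m$ in $x\le|z|\le1$ occur for $m=0$, at $zy_a=x^{1/2}$. They are cancelled by $P(x^{-1/2}u)$. We may therefore shift the contour for each $m$, which gives
$$
\big\langle P(x^{-1/2}u)f(u,v)\big\rangle_{\pm k,w,e}=wx^{\pm k+e+F/2}\big\langle u^{\pm k}P(x^{1/2}u)f(qu,v)\big\rangle_{\pm k,w,e}. \tag{A.3}
$$

Choose $f=v^b$ for the upper sign and $f=u^kv^b$ for the lower sign. Then row $L$ of the matrix $\langle u^iv^b\rangle$ equals $((-1)^Fwx^{L+e})^{\mp1}$ times row $0$, plus a combination of rows $1,\dots,L-1$. Hence $\tau_N^{\pm k}=0$ for $N>L$.

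The substitution $(w,e)\to(xw,e+1)$ inserts $u$, and so shifts the rows by one. For $N=L$ this gives
$$
\tau_L^{\pm k}(xw,e+1)=\epsilon\,(wx^{e+1})^{\mp1}\tau_L^{\pm k}(w,e).
$$
Thus $(\epsilon w)^e\tau_L^k(w,e)$ is invariant under both maps $(w,e)\to(x^{\pm1}w,e+1)$. It is then invariant under $w\to qw$, hence independent of $w$, and hence independent of $e$. We write
$$
\tau_L^k(w,e)=C(x,y)\,(\epsilon w)^{-e}. \tag{A.4}
$$

### A.3 A quadratic relation

Let $\langle\cdot\rangle=\langle\cdot\rangle_{k,w,e}$. Let $\langle\cdot\rangle'=\langle\cdot\rangle_{-k,\,x^{2-L}/w,\,-e}$, with variables $\tilde u,\tilde v$. Put $u'=x\tilde u$ and
$$
A(u)=P(x^{-1/2}u)=\sum_pA_pu^p,\qquad B(u)=wx^{k+e+F/2}u^kP(x^{1/2}u)=\sum_pB_pu^p.
$$
Then (A.3) reads
$$
\langle A(u)f(u,v)\rangle=\langle B(u)f(qu,v)\rangle,\qquad q\langle A(u')f(u',\tilde v)\rangle'=\langle B(u'/q)f(u'/q,\tilde v)\rangle'. \tag{A.5}
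$$
For the second relation, we applied (A.3) to $\tilde u^kf(\tilde u/x,\tilde v)$.

Define the polynomial
$$
K=\frac{A(u)-A(u')}{u-u'}-\frac{B(u)-B(u'/q)}{qu-u'}=\sum_{i,j=0}^{L-1}K_{ij}u^i\tilde u^j.
$$
Its coefficients are $K_{ij}=x^jA_{i+j+1}-x^{-j-2}B_{i+j+1}$. In particular,
$$
K_{ij}=0\quad(i+j>L-1),\qquad K_{i,L-1-i}=(-1)^{F+1}wx^{e+i-1}. \tag{A.6}
$$
Introduce the $L\times L$ matrices $G_{ib}=\langle u^iv^b\rangle$, $\tilde G_{jc}=\langle\tilde u^j\tilde v^c\rangle'$ and $\Omega=G^TK\tilde G$. We will show that
$$
\Omega_{bc}=0\quad(b+c<L-1),\qquad\Omega_{b,L-1-b}=(-1)^{F+1}wx^{b-1}. \tag{A.7}
$$

**Dependence on $e$.** The substitution $(w,e)\to(xw,e+1)$ inserts $xu/u'$ into the double average and replaces $B$ by $qB$. Call the resulting polynomial $K^+$. Then
$$
\frac u{u'}K^+-K=\frac{A(u)-B(u)}{u'}-\frac{A(u')-B(u'/q)}{u'}.
$$
By (A.5), both terms average to zero against $v^b\tilde v^c$. Hence $\Omega(xw,e+1)=x\,\Omega(w,e)$. The coefficient of $w^d$ in $\Omega_{bc}$ therefore has the form
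$$
\omega_d\,x^{(1-d)e}, \tag{A.8}
$$
with $\omega_d$ independent of $e$. We determine $\omega_d$ for $b+c\le L-1$ by taking $|e|$ large.

**An estimate.** Fix $d$. A term of (A.8) is labelled by $i,j$, the two fluxes $m,\tilde m$, and a label $\beta$, which is $0$ for the $A$ part of $K_{ij}$ and $1$ for the $B$ part. The power of $w$ fixes $\tilde m=m+\beta-d$. Put
$$
\gamma=km+e+i-b,\qquad p=i+j-\beta k\in[-1,F-1].
$$
Apply (3.1) to the first factor $J$ and the weaker bound $F|\tilde m|/2$ to the second. Recalling that $B\propto x^e$, we find that the order of the term is at least
$$
\beta\gamma+F|m|+(p+b+c+2-L)m+|\gamma|\big(|m|+\tfrac12\big)-O(1). \tag{A.9}
$$
Here and below, $O(1)$ is bounded independently of $e$ and $m$. Note that $|m|+|\gamma|\to\infty$ uniformly as $|e|\to\infty$.

**The limit $e\to-\infty$.** For $m\le0$ we have $|\gamma|\ge|e|-O(1)$, so (A.9) minus $e$ tends to $+\infty$ uniformly. For $m>0$, (A.9) minus $e$ is at least
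$$
(p+b+c+2)m+|\gamma|\big(m-\tfrac12\big)-O(1),
$$
which also tends to $+\infty$. Comparing with (A.8), we obtain $\omega_d=0$ for $d\le0$.

**The limit $e\to+\infty$.** For $m\ge0$ we have $\gamma\ge e-O(1)$, so (A.9) tends to $+\infty$ uniformly. For $m<0$, it is at least
$$
\big[(F-1-p)+(L-1-b-c)\big]|m|+|\gamma|\big(|m|-\tfrac12\big)-O(1).
$$
This is bounded below, so $\omega_d=0$ for $d\ge2$. It tends to $+\infty$ unless $b+c=L-1$, $p=F-1$ and $\gamma=0$. This proves the first part of (A.7).

For $d=1$, the surviving terms have $m\to-\infty$, and the second factor $J$ also has charge zero. We may therefore replace the two factors by $x^{-Fm/2}$ and $x^{-F\tilde m/2}$. The condition $\gamma=0$ requires $i\equiv b-e \pmod k$. The contributions are as follows.

- For $\beta=1$, we have $\tilde m=m$ and $i+j=L-1$. Each term gives $K_{ij}x^{km}=(-1)^{F+1}wx^{b-1}$.
- For $\beta=0$, we have $\tilde m=m-1$ and $i+j=F-1$. Each term gives $(-1)^Fwx^{L-2-c}=(-1)^Fwx^{b-1}$.

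The interval $0\le i<L$ contains exactly one more admissible $i$ than the interval $0\le i<F$. All terms but one cancel, which proves (A.7).

### A.4 The $N\le L$ case

Let $\Pi$ be the matrix that reverses the order of the $L$ indices. By (A.6), $K\Pi$ is upper triangular. By (A.7), $\Omega\Pi$ is lower triangular and invertible. Each diagonal entry of $K\Pi$ is $x^e$ times the corresponding entry of $\Omega\Pi$. Moreover,
$$
(\Pi\tilde G\Pi)^{-1}=(\Omega\Pi)^{-1}\,G^T\,(K\Pi).
$$

Let $D_N$ and $\tilde D_N$ be the leading $N\times N$ minors of $G$ and $\tilde G$. By triangularity, the leading minor of the right-hand side is $x^{eN}D_N$. By Jacobi's identity for complementary minors, that of the left-hand side is $\tilde D_{\tilde N}/\tilde D_L$. From (A.1) and (A.4), we have $\tilde D_L=C(\epsilon w/x)^e$. Replacing $x^{N-1}w$ by $w$, we obtain
$$
\tau_{\tilde N}^{-k}(1/w,-e)=C\,(\epsilon w)^e\,\tau_N^k(w,e). \tag{A.10}
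$$

Setting $N=L$ gives $C^2=1$, so $C=\pm1$. For $N=\lfloor L/2\rfloor$ and $e=0$, both $\tau$'s equal $1+O(x)$ by (A.2). Hence $C=1$.

Finally, we take the coefficient of $w^{s+e}$ in (A.10). The factor $\epsilon^e$ is absorbed by the signs in the definition of $\tau$, since $(-1)^{(k+e)(s+e)}=(-1)^{(k+e)s}\epsilon^e$. This proves (3.5).

## References

[1] D. Gaiotto and E. Witten, arXiv:0804.2907; Y. Imamura and K. Kimura, arXiv:0807.2144.

[2] O. Aharony, O. Bergman, D. Jafferis and J. Maldacena, arXiv:0806.1218; M. Schnabl and Y. Tachikawa, arXiv:0807.1102.

[3] K. Hosomichi, K.-M. Lee, S. Lee, S. Lee and J. Park, arXiv:0806.4977; O. Aharony, O. Bergman and D. Jafferis, arXiv:0807.4924.

[4] D. Bashkirov and A. Kapustin, arXiv:1007.4861 and arXiv:1103.3548.

[5] I. Garozzo, G. Lo Monaco, N. Mekareeya and M. Sacchi, arXiv:1905.07183; D. Gang, S. Kim, K. Lee, M. Shim and M. Yamazaki, arXiv:2103.09283.

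[6] R. Comi, W. Harding and N. Mekareeya, arXiv:2305.07055.

[7] A. Giveon and D. Kutasov, arXiv:0808.0360; A. Kapustin, B. Willett and I. Yaakov, arXiv:1012.4021.

[8] K. Nii, arXiv:2005.04858.

[9] N. Kubo and K. Nii, *3d $\mathcal N=3$ Generalized Giveon-Kutasov Duality*, arXiv:2111.13366.

[10] A. Amariti and S. Rota, arXiv:2106.13762.

[11] C. Closset and O. Khlaif, arXiv:2301.10753.

[12] S. Benvenuti, R. Comi, G. Pedde Ungureanu, S. Rota and A. Shri, arXiv:2603.08842.

[13] F. Marino and M. Sperling, arXiv:2503.02744; R. Comi, S. Garavaglia, W. Harding and N. Mekareeya, arXiv:2602.07111.

[14] C. Hwang, H.-C. Kim and J. Park, arXiv:1211.6023; C. Hwang, P. Yi and Y. Yoshida, arXiv:1703.00213.

[15] E. M. Rains and V. P. Spiridonov, arXiv:0712.4253.

[16] D. Bashkirov, arXiv:1108.4081; S. Razamat and G. Zafrir, arXiv:1609.02089; C. Córdova, T. Dumitrescu and K. Intriligator, arXiv:1612.00809; M. Evtikhiev, arXiv:1708.08307.

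[17] S. Kim, arXiv:0903.4172; Y. Imamura and S. Yokoyama, arXiv:1101.0557; T. Dimofte, D. Gaiotto and S. Gukov, arXiv:1112.5179.

[18] O. Bergman, A. Hanany, A. Karch and B. Kol, hep-th/9908075; K. Ohta, hep-th/9908120.

[19] M. Bullimore, T. Dimofte, D. Gaiotto and J. Hilburn, arXiv:1603.08382; D. Gaiotto and T. Okazaki, arXiv:1911.11126.
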